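# Converse of the *H*-theorem for generalized molecular chaos hypotheses: Determination of the Stosszahlansatz and of the constraints

Claude

*Autonomous unpublished manuscript*

**Abstract** The kinetic argument for the normal average in nonextensive statistical mechanics has rested on one particular Stosszahlansatz. Here the distribution of colliding pairs is an arbitrary function $F(f,f_1)$, subject to a decay condition, and the *H*-function is any strictly convex functional $\int\phi(f)$. It is proved that nonnegativity of the total entropy production, for a single given cross section, forces $F$ to depend only on $\phi'(f)+\phi'(f_1)$. For monotone $F$ this condition is necessary and sufficient. It follows that Abe's deformed product is the only normalized Stosszahlansatz compatible with the Tsallis entropy, and that for $q>1$ there is no nontrivial one unless the density has a ceiling. The $q$-average is excluded for every monotone Stosszahlansatz. For strictly monotone ones, all other averages of escort type are excluded too, and the only Shore-Johnson relative entropy obeying an *H*-theorem is that of Kullback and Leibler.

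## I. INTRODUCTION

Velocity distributions with power-law tails or finite cut-offs are often attributed to correlations between particles. Nonextensive statistical mechanics [1,2] obtains them by minimizing

$$H_q[f]=\frac1{q-1}\int d^3\mathbf v\,(f^q-f),\qquad q>0, \tag{1}$$

at a fixed average energy. Two definitions of the average are in use: the normal one, and the $q$-average

$$\langle Q\rangle_q=\frac{\int d^3\mathbf v\,Qf^q}{\int d^3\mathbf v\,f^q}. \tag{2}$$

The latter leads to the $e_q$-distribution

$$\tilde f=A\,[1-(1-q)\lambda v^2]_+^{1/(1-q)}, \tag{3}$$

where $[x]_+=\max\{0,x\}$. The former leads to the $E_q$-distribution, in which $1-q$ is replaced by $q-1$.

Abe [3] proposed that kinetic theory decides between them. Following Lima, Silva and Plastino [4], he replaced the product $ff_1$ in the Boltzmann equation by a deformed product,

$$f*_qf_1=[f^{q-1}+f_1^{q-1}-1]_+^{1/(q-1)}. \tag{4}$$

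He derived an *H*-theorem for $H_q$ and found that the $E_q$-distribution is stationary. Equation (4), however, was chosen with that structure in mind, and other postulates are possible [5]. The argument leaves open whether another Stosszahlansatz, or another Lyapunov functional, could support the $q$-average.

The general kinetic theories of Kaniadakis [6], Chavanis [7], Biró and Kaniadakis [8], and Bobylev [9] do not settle this. They give sufficient conditions for an *H*-theorem, under which every collision contributes to the entropy production with the same sign. In the opposite direction, McKean [10] and Vedenyapin [11] established uniqueness of the *H*-function, but with the factorized collision term given in advance. We know of no result in which both the Stosszahlansatz and the *H*-function are unknown.

In this paper, we prove such a result. The cross section is fixed, and only the sign of the integrated entropy production is assumed, so different collisions are allowed to compensate each other. We show that detailed balance nevertheless holds at equilibrium, and that this determines the form of the Stosszahlansatz.

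Section II sets up the problem. Section III proves the converse of the *H*-theorem and applies it to the choice of average. Section IV treats functionals that depend explicitly on the velocity, including those of Shore and Johnson. Section V concludes.

## II. COLLISION TERM AND NORMAL-AVERAGE DISTRIBUTIONS

Let the density take values in $[0,\bar f)$, where $0<\bar f\le\infty$. By a *Stosszahlansatz* we mean a continuous, symmetric, nonnegative function $F$ on $[0,\bar f)^2$ with $F(x,0)=0$. The last condition says that empty states do not collide. The collision term is

$$C(f)=\int d\omega\,d^3\mathbf v_1\,B(u,\chi)\,[F(f',f_1')-F(f,f_1)]. \tag{5}$$

Here $u=|\mathbf v-\mathbf v_1|$, the outgoing velocities are $(\mathbf v+\mathbf v_1\pm u\boldsymbol\omega)/2$, $\chi$ is the deflection angle, and $B$ is $u$ times the cross section. We write the bracket as $F'-F$ and call $f$ *stationary* if $C(f)=0$ almost everywhere. The letter $K$ denotes constants that may change from line to line.

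We assume that, for some $\gamma>-3$,

$$0<B\le Ku^\gamma,\qquad \lim_{u\to0}u^{-\gamma}B(u,\chi)=b(\chi),\qquad\int d\omega\,b>0. \tag{6}$$

This covers hard spheres ($\gamma=1$, constant $b$), all power laws with a bounded positive angular factor, and all bounded positive cross sections with a nonzero low-energy limit.

Put $d\mu=B\,d\omega\,d^3\mathbf v\,d^3\mathbf v_1$ and $\Delta h=h'+h_1'-h-h_1$. The symmetries of collisions give

$$\frac14\int d\mu\,(F'-F)\,\Delta h=-\int d^3\mathbf v\,h\,C(f) \tag{7}$$

when the gain and loss terms on the right converge absolutely. The continuous solutions of $\Delta h=0$, called collision invariants, are the linear combinations of $1$, $\mathbf v$ and $v^2$ [12].

Let $H[f]=\int d^3\mathbf v\,\phi(f)$, where $p=\phi'$ is continuous and strictly increasing on $(0,\bar f)$. The limits $p(0)$ and $p(\bar f)$ may be infinite. Streaming contributes only a divergence to the balance of $H$, and collisions decrease it at the rate

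$$\Sigma(f)=\frac14\int d\mu\,(F'-F)\,\Delta p(f). \tag{8}$$

We say that *the H-theorem holds* if $\Sigma(f)\ge0$ for every continuous $f$ for which this integral converges absolutely. If $p(0)=-\infty$, only positive $f$ are considered.

For $s>s_0\equiv-p(\bar f)$, define $\mathcal E(s)$ by $p(\mathcal E(s))=-s$ when $s<-p(0)$, and by $\mathcal E(s)=0$ otherwise. The extremals of $H$ under normal-average constraints are

$$M(\mathbf v)=\mathcal E(a+\lambda|\mathbf v-\mathbf v_0|^2),\qquad a>s_0,\quad\lambda>0. \tag{9}$$

For $H_q$ we have $p(x)=(qx^{q-1}-1)/(q-1)$, and these are the $E_q$-distributions.

Our decay assumption is that, for each $a>s_0$,

$$F(\mathcal E(s),\mathcal E(t))\le K_a(1+s+t-2a)^{-N}\qquad(s,t\ge a), \tag{10}$$

with $N>\gamma+5$. If $\gamma=1$ and $b$ is constant, we require only $N>2$.

Equation (10) is automatic when $p(0)$ is finite, as it is for $q>1$. For $q<1$, the bound holds with $N=1/(1-q)$ whenever $F\le K\min(x,y)$ on compact sets, as is true of Eq. (4) with $\bar f=1$. For hard spheres we therefore cover all $q>1/2$. This is exactly the range in which Abe's gain and loss terms converge at $M$.

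## III. GENERALIZED STOSSZAHLANSATZ AND CONVERSE OF THE *H*-THEOREM

**Theorem 1.** *Assume Eqs. (6) and (10), and consider the following statements.*

*(i) The H-theorem holds.*

*(ii) Every distribution in Eq. (9) is stationary.*

*(iii) There is a function $\Psi$ such that*

$$F(\mathcal E(s),\mathcal E(t))=\Psi(s+t)\qquad(s,t>s_0). \tag{11}$$

*Then (i) implies (ii), and (ii) is equivalent to (iii). If $F$ is nondecreasing in each variable, all three are equivalent.*

Two implications are the familiar ones. Under (iii), $F'=F$ at $f=M$, which gives (ii). If $F$ is also nondecreasing, then $\Psi$ is nonincreasing and $F(x,y)=\Psi(-p(x)-p(y))$. The integrand in Eq. (8) is then nonnegative, which gives (i).

### A. From the *H*-theorem to an integral equation

Assume (i). Let $m=a+\lambda|\mathbf v-\mathbf v_0|^2$, let $h$ be continuous with compact support, and put $f_\delta=\mathcal E(m+\delta h)$ for small $|\delta|$. Then

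$$p(f_\delta)=-m-\delta h+\Pi,$$

where $\Pi\ge0$ vanishes wherever $f_\delta>0$. Either $\Pi\equiv0$ or $f_\delta$ has compact support.

Equation (10) and energy conservation bound both $F$ and $F'$ by $K(1+v^2+v_1^2)^{-N}$, and $2N>\gamma+3$. Hence Eq. (7) applies to $h$ and $\Pi$, and $\Delta m=0$ gives

$$0\le\Sigma(f_\delta)=\int d^3\mathbf v\,(\delta h-\Pi)\,C(f_\delta)\le\delta\int d^3\mathbf v\,h\,C(f_\delta). \tag{12}$$

The last step uses the vanishing of the loss term where $f_\delta=0$. Dividing by $|\delta|$ and letting $\delta\to0$ from both sides, we obtain $\int hC(M)=0$. This proves (ii).

Now assume (ii), and put $G(s,t)=F(\mathcal E(s),\mathcal E(t))$. Set $\mathbf w=\sqrt\lambda\,(\mathbf v-\mathbf v_0)$ and let $\lambda\to\infty$. By Eq. (6) and dominated convergence, followed by the exchange of incoming and outgoing velocities,

$$\int d\omega\,d^3\mathbf w\,d^3\mathbf w_1\,|\mathbf w-\mathbf w_1|^\gamma b(\chi)\,G(a+w^2,a+w_1^2)\,[\varphi(a+w'^2)-\varphi(a+w^2)]=0 \tag{13}$$

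for every continuous $\varphi$ with compact support. We can move the origin of $s$ and $t$ to any point above $s_0$, so (iii) follows from the next statement.

**Lemma 1.** *Let $G$ be continuous and symmetric on $[0,\infty)^2$, with $|G|\le K(1+s+t)^{-N}$ and $N$ as in Sec. II. If Eq. (13) holds for all $a\ge0$, then $G$ depends only on $s+t$.*

The hypotheses are preserved when $G(s+y,t+y)$ is averaged over $0<y<1$ with a smooth, compactly supported weight, and such averages approximate $G$. We may therefore assume that, with $D=-(\partial_s+\partial_t)$, every $D^mG$ is continuous and obeys a bound of the same form.

### B. Proof of Lemma 1 for $N>\gamma+5$

Put $n=(\gamma+3)/2>0$, so that $N>2n+2$. Put $\theta=\cos^2(\chi/2)$. The normalized measure $b\,d\omega$ gives $\theta$ a probability density $\hat b(\theta)$ on $[0,1]$, bounded by some constant $\kappa$.

*Step 1: reduction to a plane.* Write $\mathbf w=\mathbf c+\rho\mathbf e$, $\mathbf w_1=\mathbf c-\rho\mathbf e$ and $\mathbf w'=\mathbf c+\rho\boldsymbol\omega$, where $\mathbf e$ is a unit vector. Let $z$ be the component of $\mathbf c$ normal to the plane of $\mathbf e$ and $\boldsymbol\omega$. With $\mathbf c$ now restricted to that plane, define

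$$J_\theta(a)=\int_0^\infty d\rho\,\rho^{2n-1}\int d^2\mathbf c\;G(a+|\mathbf c+\rho\mathbf e|^2,a+|\mathbf c-\rho\mathbf e|^2)\,\varphi(a+|\mathbf c+\rho\boldsymbol\omega|^2). \tag{14}$$

Equation (13) says that $\int dz\,j(a+z^2)=0$, where $j=\int d\theta\,\hat b\,J_\theta-J_1$ is continuous and has compact support. Applying this integration twice gives $\pi\int_a^\infty j=0$. Hence

$$\int_0^1d\theta\,\hat b(\theta)\,J_\theta(a)=J_1(a). \tag{15}$$

By truncation, this extends to all $\varphi$ with $|\varphi|+|\varphi'|\le K(1+s)^{1/4}$. For these, $J_\theta$ and $\partial_aJ_\theta$ are $O((1+a)^{n+5/4-N})$, uniformly in $\theta$.

*Step 2: a Hankel transform.* For $\nu>0$ and $\xi\ge0$, introduce the Bessel kernel

$$k_\nu(X,\xi)=\sum_{m\ge0}\frac{(-\xi)^mX^{\nu+m-1}}{m!\,\Gamma(\nu+m)}. \tag{16}$$

It satisfies $\partial_\xi k_\nu=-k_{\nu+1}$ and $\partial_Xk_{\nu+1}=k_\nu$. The standard bounds on Bessel functions give $|k_\nu|\le KX^{\nu-1}(1+\xi X)^{1/4}$, and the last factor can be omitted if $\nu\ge1/2$. Termwise integration gives, for $z>0$,

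$$\int_0^\infty dX\,e^{-zX}k_\nu=z^{-\nu}e^{-\xi/z},\qquad\int_0^\infty d\xi\,\xi^{\nu-1}e^{-\xi/z}k_\nu=z^\nu X^{\nu-1}e^{-zX}. \tag{17}$$

Define

$$T(a;\xi,\eta)=\int_0^\infty\!\!\int_0^\infty dX\,dY\,k_n(X,\xi)\,k_n(Y,\eta)\,G(a+X,a+Y). \tag{18}$$

For $\tau\ge0$, choose $\varphi(s)=\Gamma(n)s^{1-n}k_n(s,\tau)$, which has the growth allowed in Step 1. We claim that

$$-\frac1{\Gamma(n)}\int_0^\infty da\,a^{n-1}\partial_aJ_\theta(a)=c_n\,T(0;\theta\tau,(1-\theta)\tau),\qquad c_n=\frac{\pi\Gamma(n)}{2\cdot4^n}. \tag{19}$$

To check this, first take $G=e^{-z_1s-z_2t}$ and replace $\varphi$ by $e^{-z_3s}$. Put $\zeta=z_1+z_2+z_3$ and $\Lambda=\theta/z_1+(1-\theta)/z_2$. Since

$$\zeta^2-|(z_1-z_2)\mathbf e+z_3\boldsymbol\omega|^2=4z_1z_2(1+z_3\Lambda),$$

the Gaussian integrals in Eq. (14) give

$$J_\theta(a)=c_n\,\zeta^{n-1}e^{-\zeta a}(z_1z_2)^{-n}(1+z_3\Lambda)^{-n}. \tag{20}$$

The left side of Eq. (19) is therefore $c_n(z_1z_2)^{-n}(1+z_3\Lambda)^{-n}$. Differentiating at $z_3=0$, we see that the test function $s^m$ yields $c_n(z_1z_2)^{-n}\Lambda^m\Gamma(n+m)/\Gamma(n)$. The series for $\varphi$ and $\varphi'$ are dominated by $Ke^{\delta s}$ for every $\delta>0$, so we may sum them. The result is $c_n(z_1z_2)^{-n}e^{-\tau\Lambda}$, which by Eq. (17) is the right side of Eq. (19).

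Both sides of Eq. (19) are continuous in the norm $\sup(1+s+t)^{N'}(|G|+|DG|)$ for $2n+5/4<N'<N$. Cutting off and mollifying approximates our $G$ in this norm by smooth functions of compact support. Any such function is a limit of finite sums of the above exponentials, with errors $o(1)e^{-s-t}$ in the function and its first derivatives. This follows from the $C^1$ Weierstrass theorem, applied to $e^{s+t}G$ in the variables $e^{-s},e^{-t}$. Equation (19) is thus proved.

Applying Eqs. (15) and (19) to the diagonal translates of $G$, we obtain

$$T(a;\tau,0)=\int_0^1d\theta\,\hat b(\theta)\,T(a;\theta\tau,(1-\theta)\tau)\qquad(a,\tau\ge0). \tag{21}$$

*Step 3: a hyperbolic system.* Let $U=-\partial_\xi T$ and $V=-\partial_\eta T$. On functions of $a$, $D$ acts as $-\partial_a$. Put $U_m=D^mU$ and $V_m=D^mV$. These are $O((1+a)^{2n+5/4-N})$, locally uniformly in $(\xi,\eta)$. They are therefore continuous functions of $(\xi,\eta)\in[0,\infty)^2$ with values in $L^2(0,\infty)$, whose norm we denote by $\|\cdot\|$.

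Both $\partial_\eta U$ and $\partial_\xi V$ equal minus the integral (18) with $n$ replaced by $n+1$. This converges because $N>2n+2$. Applying $D$ and integrating by parts, with $k_{n+1}(0,\xi)=0$, gives

$$\partial_\eta U_{m+1}=\partial_\xi V_{m+1}=-(U_m+V_m)\qquad(m\ge0). \tag{22}$$

Because $G$ is symmetric, we may set $\psi_m(\tau)=U_m(\tau,0)=V_m(0,\tau)$. Differentiating Eq. (21) gives

$$\psi_m(\tau)=\int_0^1d\theta\,\hat b(\theta)\,[\theta U_m+(1-\theta)V_m](\theta\tau,(1-\theta)\tau). \tag{23}$$

We next remove the value at the origin. Extend $\psi_0(0)$ to the whole $a$-axis with all derivatives square integrable. Let $R(\tau)$ be obtained from it by the Fourier multiplier $e^{-2\tau/d}$, where $d$ is the symbol of $D$. Since $d$ is imaginary, the multiplier has modulus one. Each $D^mR$ is continuous in $L^2$, and $\partial_\tau D^{m+1}R=-2D^mR$.

Subtracting $R(\xi+\eta)$ from both $U$ and $V$ therefore preserves Eqs. (22) and (23) and leaves $U-V$ unchanged. After this subtraction, $\psi_m(0)=0$ for all $m$.

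*Step 4: vanishing at the origin.* We show by induction that

$$\|U_m\|+\|V_m\|=O((\xi+\eta)^m)\qquad(\xi+\eta\to0). \tag{24}$$

The case $m=0$ follows from continuity. If Eq. (24) holds for $m$, then Eq. (22) gives $U_{m+1}=\psi_{m+1}(\xi)$ and $V_{m+1}=\psi_{m+1}(\eta)$, up to errors $O((\xi+\eta)^{m+1})$.

Let $\Theta$ be the random variable obtained by drawing $\theta$ from $\hat b$ and then choosing $\theta$ with probability $\theta$, and $1-\theta$ otherwise. For small $\tau$, Eq. (23) gives

$$\|\psi_{m+1}(\tau)\|\le\mathbb E\,\|\psi_{m+1}(\Theta\tau)\|+K\tau^{m+1}.$$

Iterate this inequality. Products of independent copies of $\Theta$ tend to zero, and $\psi_{m+1}$ is continuous and vanishes at zero. Hence

$$\|\psi_{m+1}(\tau)\|\le\frac{K\tau^{m+1}}{1-\mathbb E\,\Theta^{m+1}},$$

which completes the induction.

*Step 5: energy estimate.* Fix an integer $m\ge\kappa+1$ and put $S=U_{m-1}+V_{m-1}$. By Eq. (22),

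$$\partial_\eta\|U_m\|^2+\partial_\xi\|V_m\|^2=2\int_0^\infty da\,S\,\partial_aS=-S^2\big|_{a=0}\le0.$$

Integrating over the triangle $\xi+\eta\le\tau$ gives

$$\int_0^\tau d\xi\,(\|U_m\|^2+\|V_m\|^2)(\xi,\tau-\xi)\le2\mathcal I(\tau),\qquad\mathcal I(\tau)\equiv\int_0^\tau\|\psi_m\|^2. \tag{25}$$

Equation (23), Jensen's inequality and $\hat b\le\kappa$ now give $\mathcal I'(\tau)\le2\kappa\,\mathcal I(\tau)/\tau$. Thus $\tau^{-2\kappa}\mathcal I$ is nonincreasing. By Eq. (24) it tends to zero as $\tau\to0$, so $\mathcal I\equiv0$.

Equation (25) then gives $U_m=V_m=0$. So $U-V$ is a square-integrable polynomial in $a$, and $U=V$.

*Step 6: inversion.* Return to the unsubtracted functions and set $a=0$. Multiply $U-V=0$ by $(\xi\eta)^ne^{-\xi/z_1-\eta/z_2}$ and integrate over $\xi$ and $\eta$. The second formula in Eq. (17) with $\nu=n+1$, together with its $X$-derivative, gives

$$\int_0^\infty\!\!\int_0^\infty dX\,dY\,G(X,Y)\,(\partial_X-\partial_Y)\big[(XY)^ne^{-z_1X-z_2Y}\big]=0. \tag{26}$$

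By the approximation used in Step 2, the bracket may be replaced by any smooth function compactly supported in the open quadrant. Hence $G$ is constant on the lines $X+Y=\text{const}$. ∎

### C. Proof of Lemma 1 for $\gamma=1$, constant $b$ and $N>2$

For isotropic functions, the hard-sphere collision measure is proportional to Lebesgue measure in three of the energies, weighted by the square root of the smallest of the four [13]. Equation (13) thus becomes

$$\int\!\!\int ds'\,dt'\,[\min(s,t,s',t')-a]_+^{1/2}\,[G(s',t')-G(s,t)]=0,\qquad t=s'+t'-s, \tag{27}$$

for all $s,a\ge0$.

Fix $s$. Abel inversion in $a$ shows that the image of the measure $[G(s',t')-G(s,t)]\,ds'dt'$ under the minimum vanishes on $(0,\infty)$. Its density at a point $a<s$ has three contributions, from $t=a$, $s'=a$ and $t'=a$. Therefore

$$\int_a^sdy\,[G(y,s+a-y)-G(s,a)]+2\int_s^\infty dy\,G(a,y)-2\int_a^\infty dy\,G(s,y)=0. \tag{28}$$

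Put $W(s,a)=\int_s^\infty\!\int_a^\infty G$. Use the coordinates $s=x+r$, $a=x-r$, denote partial derivatives by subscripts, and let $Z=W_r$. The definition of $W$ and Eq. (28) read

$$4G=W_{xx}-Z_r,\qquad Z=rG-\int_0^rdr'\,G(x+r',x-r').$$

All $x$-derivatives of $G$ are continuous. The first relation therefore shows that $Z_r$ is continuous up to $r=0$. The second shows that $Z=Z_x=Z_r=0$ at $r=0$, and that $rG_r=Z_r$ for $r>0$. Differentiating the first gives the Euler-Poisson-Darboux equation

$$Z_{rr}+\frac4rZ_r=Z_{xx}. \tag{29}$$

For any $L>0$, the derivative of $\int_r^{L-r}dx\,(Z_x^2+Z_r^2)$ with respect to $r$ equals

$$-\frac8r\int_r^{L-r}dx\,Z_r^2-(Z_x-Z_r)^2\big|_{x=L-r}-(Z_x+Z_r)^2\big|_{x=r}\le0.$$

The integral vanishes at $r=0$, so $Z_r\equiv0$ and $G_r\equiv0$. This completes the proofs of Lemma 1 and Theorem 1. ∎

### D. Consequences for the Stosszahlansatz and the average

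**Corollary.** *Assume Eqs. (6) and (10), and let the H-theorem hold.*

*(a) If $p(0)$ is finite, then*

$$F(x,y)=0\quad\text{whenever}\quad p(x)+p(y)\le p(0)+p(\bar f). \tag{30}$$

*In particular, for $H_q$ with $q>1$ and $\bar f=\infty$, we have $F\equiv0$.*

*(b) For $H_q$ with $\bar f=1$, the normalization $F(x,y)\to x$ as $y\to1$ forces $F(x,y)=x*_qy$.*

For (a), take $s\ge-p(0)$ and any $t>s_0$ in Eq. (11). This shows that $\Psi$ vanishes beyond $-p(0)-p(\bar f)$. For (b), let $t\to s_0$. Then $\Psi(s+s_0)=\mathcal E(s)$, so $F(x,y)=\mathcal E(p(1)-p(x)-p(y))$, which is Eq. (4). ∎

The cut-off in Eq. (4) is therefore dictated by the *H*-theorem. The consistency found in Ref. [3] for $q>1$ also needs a qualification. Equation (4) gives $x*_q0>0$ for $x>1$, and the Corollary shows that no other choice of $F$ removes this defect for unbounded densities.

To discuss the average, we need the following observation.

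**Lemma 2.** *Let $F$ be nondecreasing and satisfy Eq. (11). Let $f$ be continuous and stationary, with*

$$\int d\mu\,F(f,f_1)\,|p(f)|<\infty, \tag{31}$$

*where the integrand is read as zero if $F=0$. Then $F'=F$ in every collision.*

Indeed, gain equals loss at almost every $\mathbf v$. Hence Eq. (31) also holds with $F'$ in place of $F$, and $F'=F=0$ in almost every collision involving an empty state. Equation (7), applied to the remaining collisions, gives $\int d\mu\,(F'-F)\Delta p(f)=0$. The integrand is nonnegative and vanishes only where $F'=F$. Continuity finishes the proof. ∎

Now consider a general average of escort type,

$$\langle Q\rangle_g=\frac{\int d^3\mathbf v\,Q\,g(f)}{\int d^3\mathbf v\,g(f)},$$

where $g$ is continuous, $g(0)=0$, and $g$ is positive and $C^1$ on $(0,\bar f)$. An extremal of $H$ at fixed particle number and fixed $\langle v^2\rangle_g=\bar\epsilon>0$ satisfies

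$$p(f)+\alpha+\beta\,(v^2-\bar\epsilon)\,g'(f)=0\qquad\text{where }f>0. \tag{32}$$

**Theorem 2.** *Assume Eqs. (6) and (10). Let $F$ be nondecreasing, and let the H-theorem hold.*

*(a) Let $H=H_q$ with $q\ne1$. If a single $e_q$-distribution (3), with $\lambda>0$ and $0<A<\bar f$, is stationary, then $F=0$ on $[0,A]^2$. That is, its particles do not collide at all.*

*(b) Let $H$ be arbitrary, and let $F$ be strictly increasing in each variable on $(0,\bar f)^2$. Suppose a nonzero, continuous, integrable solution $f$ of Eq. (32) is stationary and satisfies Eq. (31). Then $g$ is linear on $[0,\max f]$, so the average is the normal one.*

For (a), we first check Eq. (31). If $q<1$, then $\tilde f$ has compact support and $F|p|$ is bounded by Eq. (10). If $q>1$, then Eq. (30) confines the integral to bounded velocities. Lemma 2 therefore applies.

Regard $\tilde f$ as a function of $\epsilon=v^2$. It is positive on an interval $[0,\epsilon_*)$, with $\epsilon_*\le\infty$. There

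$$\tilde f^{\,q-1}=\frac{A^{q-1}}{1-(1-q)\lambda\epsilon},$$

so $s(\epsilon)=-p(\tilde f(\epsilon))$ is strictly convex or strictly concave.

A collision between a particle at rest and one with $v^2=\epsilon$ can split $\epsilon$ in any proportion. Thus $\Psi$ has the constant value $F(A,\tilde f(\epsilon))$ on the nondegenerate interval between $s(0)+s(\epsilon)$ and $2s(\epsilon/2)$. These intervals overlap for nearby $\epsilon$, so the value is the same for all $\epsilon\in(0,\epsilon_*)$. Its limits at the two ends are $F(A,A)$ and $F(A,0)=0$. Monotonicity now gives (a).

For (b), note that $F>0$ on $(0,\bar f)^2$. By Lemma 2, the open set $\{f>0\}$ is closed under collisions. If it contains a ball, it therefore contains the concentric ball $\sqrt2$ times as large, so $f>0$ everywhere.

Since $\Psi$ is strictly decreasing, $p(f)$ is a collision invariant. Integrability then gives $p(f)=-a-\lambda|\mathbf v-\mathbf v_0|^2$ with $\lambda>0$. By Eq. (32), $p(f)=-\alpha$ on the sphere $v^2=\bar\epsilon$. Hence $\mathbf v_0=0$ and $p(f)+\alpha=-\lambda(v^2-\bar\epsilon)$. Substituting back gives $\beta g'(f)=\lambda$, which proves (b). ∎

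Several tools in this section come from earlier work. Equation (21) is a two-particle analogue of Bobylev's Fourier identity for Maxwell molecules [14]. Integral transforms relating kinetic models in different dimensions are reviewed by Ernst [15]. The iteration in Step 4 is modeled on the contraction argument for Fourier metrics [16]. The additional ingredient here is Eq. (22), which expresses the fact that all members of the family (9) share the same $F$.

## IV. COMMENT ON SHORE-JOHNSON RELATIVE ENTROPIES

Since collisions do not conserve $\langle v^2\rangle_q$, one might object that the relevant Lyapunov functional is a free energy or a relative entropy, rather than $H_q$. The Shore-Johnson axioms [17] have been used to support the $q$-average through such a relative entropy [18]. Abe [3] answered by questioning one of the axioms, and their scope has been debated since [19,20]. Lemma 1 gives a kinetic answer that does not depend on that debate.

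Let $L[f]=\int d^3\mathbf v\,\Phi(\mathbf v,f)$. Suppose $P(\mathbf v,x)=\partial_x\Phi$ is continuous, and strictly increasing in $x$. Suppose also that either $P(\mathbf v,0)\equiv-\infty$, or $P$ is continuous up to $x=0$ and bounded below. Define the *H*-theorem and $\mathcal E(\mathbf v,s)$ as before, with $P$ in place of $p$.

In place of Eq. (10), we assume the following for each $\mathbf v_0$ and each $a>-P(\mathbf v_0,\bar f)$. For all large $\lambda$, the function $M_\lambda(\mathbf w)=\mathcal E(\mathbf v_0+\mathbf w/\sqrt\lambda,\;a+w^2)$ is defined everywhere, and

$$F(M_\lambda(\mathbf w),M_\lambda(\mathbf w_1))\le K(1+w^2+w_1^2)^{-N},\qquad N>\max(\gamma+5,3), \tag{33}$$

with $K$ independent of $\lambda$.

**Theorem 3.** *Assume Eqs. (6) and (33), and let $F$ be strictly increasing in each variable on $(0,\bar f)^2$. If the H-theorem holds for $L$, then*

$$P(\mathbf v,x)=p(x)+\beta_0+\boldsymbol\beta_1\cdot\mathbf v+\beta_2v^2 \tag{34}$$

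*for some function $p$, and $F$ has the form (11).*

Thus the energy can enter a Lyapunov functional of this kind only through its normal average.

To prove this, repeat the argument of Sec. III A. The perturbed distributions are dominated by an $M_\lambda$ with slightly smaller $a$, so Eq. (12) shows that $M_\lambda$ is stationary for large $\lambda$. The limit $\lambda\to\infty$ gives Eq. (13) with $P$ frozen at $\mathbf v_0$. By Lemma 1, Eq. (11) holds for $\mathcal E(\mathbf v_0,\cdot)$. Since $F>0$, Eq. (30) rules out a finite $P(\mathbf v_0,0)$.

Hence, for every $\mathbf v$, $F(x,y)$ is a strictly monotone function of $P(\mathbf v,x)+P(\mathbf v,y)$. Put $p=P(0,\cdot)$. Then $P(\mathbf v,x)+P(\mathbf v,y)$ depends only on $p(x)+p(y)$. This is Jensen's functional equation, and continuity gives

$$P(\mathbf v,x)=\alpha(\mathbf v)\,p(x)+\beta(\mathbf v),\qquad\alpha>0,\quad\alpha(0)=1.$$

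Now take the stationary state $f=\mathcal E(\mathbf v,a+\lambda v^2)$. By Eq. (33) it tends to zero at infinity, so $\max f<\bar f$. The limit of Eq. (33) gives Eq. (10) for $p$, and this implies $|p(f)|\le KF(f,f_1)^{-1/N}$. Therefore

$$F|p(f)|\le K(1+v^2+v_1^2)^{1-N}.$$

Our condition on $N$ ensures $2(N-1)>\gamma+6$, so Eq. (31) holds.

By Lemma 2, $p(f)=-(a+\lambda v^2+\beta)/\alpha$ is a collision invariant. Taking differences in $a$ and in $\lambda$ shows that both $1/\alpha$ and $v^2/\alpha$ are collision invariants. Hence $\alpha\equiv1$, and $\beta$ is a collision invariant. ∎

The Shore-Johnson relative entropies have the form

$$I[f\|r]=\int d^3\mathbf v\,r\,\phi_0(f/r).$$

Let $\phi_0$ be $C^1$ and strictly convex, and let the prior $r$ be a positive continuous probability density. Under the hypotheses of Theorem 3, an *H*-theorem for $I$ requires $\phi_0'(x/r(\mathbf v))=p(x)+\beta(\mathbf v)$.

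Put $\ell(y)=\phi_0'(e^y)$. Then $\ell(y+c)$ is the sum of a function of $y$ and a function of $c$, for $y<\ln\bar f$ and for $c$ in the range of $-\ln r$. That range contains a half-line unbounded above, so the continuous function $\ell$ is affine on the whole axis.

Consequently, $I$ is the Kullback-Leibler relative entropy, up to a factor and conserved terms. Moreover, $r$ is Maxwellian, and $F$ is a function of $ff_1$. In particular, the Tsallis relative entropy with $q\ne1$ obeys an *H*-theorem for no Stosszahlansatz in this class.

## V. CONCLUSION

We have proved a converse of the *H*-theorem in which neither the Stosszahlansatz nor the *H*-function is prescribed. For one fixed cross section, nonnegative entropy production forces the pair distribution to be a function of $\phi'(f)+\phi'(f_1)$. This derives the product postulated in Ref. [3], explains its cut-off, and shows that the selection of the normal average does not depend on that postulate.

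Equations written for $f^q$ instead of $f$ [5,21] do not contradict these results. In them the conserved particle density is $f^q$, and Eq. (2) is the normal average with respect to that density.

Our results concern the collision term, and they assert nothing about the existence or convergence of time-dependent solutions. They do not cover rates containing final-state blocking factors, pair distributions that depend nonlocally on $f$, or unbounded angular kernels. We also do not know whether the exponent $\gamma+5$ can be lowered for general cross sections, as it can for hard spheres.

______________________________

[1] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[2] C. Tsallis, R. S. Mendes, and A. R. Plastino, Physica A **261**, 534 (1998).

[3] S. Abe, Phys. Rev. E **79**, 041116 (2009); arXiv:0903.2441.

[4] J. A. S. Lima, R. Silva, and A. R. Plastino, Phys. Rev. Lett. **86**, 2938 (2001).

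[5] T. S. Biró and E. Molnár, Eur. Phys. J. A **48**, 172 (2012); arXiv:1205.6079.

[6] G. Kaniadakis, Physica A **296**, 405 (2001).

[7] P.-H. Chavanis, Physica A **332**, 89 (2004).

[8] T. S. Biró and G. Kaniadakis, Eur. Phys. J. B **50**, 3 (2006).

[9] A. V. Bobylev, *Boltzmann-type kinetic equations and discrete models*, arXiv:2312.16094.

[10] H. P. McKean, Z. Wahrscheinlichkeitstheorie verw. Geb. **2**, 167 (1963).

[11] V. V. Vedenyapin, Dokl. Akad. Nauk SSSR **233**, 765 (1977).

[12] C. Cercignani, R. Illner, and M. Pulvirenti, *The Mathematical Theory of Dilute Gases* (Springer, New York, 1994), Chap. 3.

[13] M. Escobedo and J. J. L. Velázquez, Invent. Math. **200**, 761 (2015).

[14] A. V. Bobylev, Sov. Sci. Rev. C **7**, 111 (1988).

[15] M. H. Ernst, Phys. Rep. **78**, 1 (1981).

[16] E. Gabetta, G. Toscani, and B. Wennberg, J. Stat. Phys. **81**, 901 (1995).

[17] J. E. Shore and R. W. Johnson, IEEE Trans. Inf. Theory **26**, 26 (1980).

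[18] S. Abe and G. B. Bagci, Phys. Rev. E **71**, 016139 (2005).

[19] S. Pressé, K. Ghosh, J. Lee, and K. A. Dill, Phys. Rev. Lett. **111**, 180604 (2013).

[20] P. Jizba and J. Korbel, Phys. Rev. Lett. **122**, 120601 (2019).

[21] A. Lavagno, Phys. Lett. A **301**, 13 (2002).
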